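\documentclass[aps,onecolumn,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathfrak{G}}

\begin{document}

\title{Odd-spin glueballs, dynamical AdS/QCD and an information bound on the mass spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The masses of high-spin glueballs in dynamical AdS/QCD have been predicted by extrapolating polynomial fits of the configurational entropy. We replace this extrapolation by proved two-sided bounds, which hold at finite spin and do not depend on the dilaton profile. If the dilaton potential is monotonic and the string-frame warp factor has a single minimum, the Einstein equations bound the Fisher information of the glueball wave function. As a result, $m/[({\cal M}_5^2+8)^{1/2}+3^{-1/4}]$ increases with the bulk mass ${\cal M}_5$, and the constant $3^{-1/4}$ is optimal. Two low-spin masses then confine every higher one to an explicit window. The published entropic predictions for $J=11,13,15$ lie below their windows. The bound also limits the agreement with lattice QCD that any such dilaton can achieve.
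\end{abstract}
\maketitle

\section{Introduction}

The configurational entropy (CE) assigns an information content to a localized energy density \cite{GS}, and it has become a spectroscopic tool in AdS/QCD \cite{BR}. One computes the CE of the first members of a hadron family, fits it by a polynomial in the quantum number and by another in the squared mass, and combines the fits to predict heavier members. Marinho Rodrigues and da Rocha obtained in this way the masses of the odd-spin glueballs with $J=11,13,15$ \cite{MR}. The protocol has also been applied to even spins \cite{MReven}, and it remains in use for mesons and baryons \cite{recent}. Nothing in the bulk dynamics singles out a polynomial, so the error of these predictions is not controlled.

In dynamical AdS/QCD the background solves the Einstein--dilaton equations \cite{GKN,LH}, but the dilaton profile is a free function. Spectra are therefore computed numerically, one profile at a time. G\"ursoy, Kiritsis and Nitti found mass ratios that are independent of this choice, in the limit of high radial excitation \cite{GKN}. The states of interest here have finite spin and no radial excitation.

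Odd-spin glueballs are expected to populate the trajectory of the odderon, for whose exchange the D0 and TOTEM collaborations have reported evidence \cite{TOTEM}. Lattice QCD gives the masses of the $1^{--}$ and $3^{--}$ states \cite{MP,Chen}. Holographic spectra are available for the hard wall \cite{CB,CGB} and for particular dynamical backgrounds \cite{CLB,ZCCH}. To our knowledge, no two-sided relation between the masses of different spins is known to hold across dynamical backgrounds.

Our aim is to establish such a relation. Let $\mu={\cal M}_5^2\geq0$ be the squared bulk mass, let $m(\mu)$ be the lowest glueball mass, and put
\begin{equation}\label{defs}
\kappa=3^{-1/4},\qquad \omega=\sqrt{\mu+8},\qquad \lambda=\omega+\kappa .
\end{equation}
For an infinite-dimensional class of backgrounds, which contains that of Ref.~\cite{MR}, we prove that
\begin{equation}\label{main}
\frac{d}{d\mu}\left(\frac{m}{\lambda}\right)>0 .
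\end{equation}
This bounds the higher masses from below. The concavity of $m^2(\mu)$, a standard property of ground states, bounds them from above.

Several tools are borrowed. The link between Fisher information and the Hellmann--Feynman theorem is that of Refs.~\cite{FPP}. The use of local energies goes back to Barta \cite{Barta}, and comparison arguments for Regge trajectories are classical in potential models \cite{GM}. The closest precedent for Eq.~\eqref{main} is the monotonicity in the order of suitably normalized Bessel zeros \cite{LM}, which concerns the hard wall alone. The new step is to extract from the Einstein equations enough control of the geometry to treat all dilatons at once.

Sect.~\ref{setup} defines the class of backgrounds and derives the constraints on their shape. Sect.~\ref{regge} proves Eq.~\eqref{main}, shows that $\kappa$ is optimal, and gives the mass spectra. Sect.~\ref{concl} contains the conclusions.

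\section{Holographic setup and the confining well}\label{setup}

We follow the conventions of Ref.~\cite{MR}. The gravitational Lagrangian is $R-\frac43(\partial\Phi)^2+V(\Phi)$, the AdS radius is one, and $ds^2=\zeta(z)^{-2}(dz^2-dt^2+dx_idx^i)$. The field equations are
\begin{equation}\label{eom}
\frac{\zeta''}{\zeta}=\frac49\Phi'^2,\qquad V=12\zeta'^2-\frac43\zeta^2\Phi'^2,\qquad \zeta(0)=0,\quad\zeta'(0)=1 .
\end{equation}
The string-frame warp factor is $W=\zeta^{-2}e^{4\Phi/3}$, and its minimum fixes the confining string tension \cite{KSS,GKN}. We call a background \emph{admissible} if:
\begin{enumerate}
\item[(a)] $\Phi$ is smooth on $[0,\infty)$, with $\Phi(0)=0$, $\Phi'>0$ for $z>0$, and $\Phi'\to\infty$ as $z\to\infty$;
\item[(b)] $V(\Phi)$ is nondecreasing, as is also required in Ref.~\cite{MR};
\item[(c)] $W$ has exactly one critical point $z_*$.
\end{enumerate}
An asterisk denotes evaluation at $z_*$.

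It is convenient to introduce
\begin{equation}
h=\frac{\zeta'}{\zeta},\qquad s=\frac{2\Phi'}{3h},\qquad \delta=s-1,\qquad g=\frac{h}{\sqrt W},
\end{equation}
where $s$ is, up to a factor, the phase variable of Ref.~\cite{GKN}. Convexity of $\zeta$ gives $h\geq1/z$. At the boundary, $s\to0$ and $g\to1$. Eq.~\eqref{eom} yields
\begin{equation}\label{flow}
h'=(s^2-1)h^2,\qquad (\log W)'=2h\delta,\qquad (\log g)'=hs\delta .
\end{equation}
It also gives $V=3\zeta'^2(4-s^2)$ and $dV/dz=6\zeta'^2s\,[hs(4-s^2)-s']$. Condition (b) is therefore
\begin{equation}\label{speed}
s'\leq hs(4-s^2),\qquad\text{or equivalently}\qquad \Phi''\leq3h\Phi' .
\end{equation}
By Gronwall's inequality $s$ never reaches $2$, so $|\delta|<1$ and $h>\Phi'/3\to\infty$. By (c), $\delta<0$ for $z<z_*$. Moreover $\delta>0$ for $z>z_*$, because otherwise $h$ would decrease forever. Thus $z_*$ is the minimum of $W$.

Admissibility can be checked without solving Eq.~\eqref{eom}. Suppose that (a) holds and that $0<\Phi''\leq3\Phi'/z$ for $z>0$. Then (b) follows from $h\geq1/z$. A critical point of $W$ exists because $h\to\infty$. At any such point $h'=0$ and $(\log W)''=\frac43\Phi''>0$, so there is only one. This covers the quadratic dilaton. It also covers the profile of Ref.~\cite{MR}, $\Phi=x(1-e^{-x})$ with $x=\phi_\infty z^2$, for every $\phi_\infty>0$. Indeed,
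\begin{align}
3\Phi'/z-\Phi''&=4\phi_\infty e^{-x}\left(e^x-1-x+x^2\right)>0,\\
\Phi''&=2\phi_\infty e^{-x}\left(e^x-1+5x-2x^2\right)\geq2\phi_\infty xe^{-x}\left(6-\tfrac32x+\tfrac16x^2\right)>0 .
\end{align}

We now show that Eq.~\eqref{speed} prevents the well of $W$ from being too narrow. We choose the unit of mass so that $W_*=1$, and label the points of the well by
\begin{equation}
u={\rm sgn}(z-z_*)\sqrt{1-1/W},\qquad y=u\sqrt W .
\end{equation}
The steepness of the well is measured by $r=\delta/u>0$, since $y^2=W-1$ and $y'=Wgr$.

For $z<z_*$, Eqs.~(\ref{flow}, \ref{speed}) give $(\log g)'\leq-(1-s)s'/(4-s^2)$. Since $\int_0^1(1-s)\,ds/(4-s^2)=\frac34\log3-\log2$, integration from the boundary yields
\begin{equation}\label{gstar}
\sqrt3\,g_*\leq2\kappa .
\end{equation}
Eq.~\eqref{flow} also gives $[\log(g/\sqrt W)]'=h\delta^2$ and $[\log(g/W)]'=h\delta(s-2)$. Hence
\begin{equation}\label{gbounds}
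g\leq\min\Big\{1,\frac{g_*}{\sqrt{1-u^2}}\Big\}\quad(u<0),\qquad\quad
\frac{g_*}{\sqrt{1-u^2}}\leq g\leq\frac{g_*}{1-u^2}\quad(u>0).
\end{equation}
In particular $g_*W\leq h\leq g_*W^{3/2}$ for $z>z_*$, so $W\to\infty$ at both ends.

The steepness obeys
\begin{equation}\label{rbounds}
r\leq\sqrt3+\frac u3\quad(u\neq0),\qquad\quad r\leq\frac5{\sqrt8}<1.77\quad(u>0).
\end{equation}
To see this, let $A(\xi)=\int_0^\xi\eta\,d\eta/[(3+\eta)(1-\eta^2)]$, which grows with $|\xi|$ on each side of zero. The derivative of $A(\delta)-\frac12\log W$ is $\delta\,[s'/(s(4-s^2))-h]$. By Eq.~\eqref{speed} this function is largest at $z_*$, so $A(\delta)\leq-\frac12\log(1-u^2)$. Now let $D(u)$ be increasing, with $D(0)=0$, and suppose that
\begin{equation}
\Gamma\equiv\frac Du\frac{dD}{du}(1-u^2)-(3+D)(1-D^2)\geq0\qquad\text{while }|D|<1 .
\end{equation}
Integration gives $A(D)\geq-\frac12\log(1-u^2)$, and thus $|\delta|\leq|D|$. The last inequality is trivial where $|D|\geq1$. For $D=\sqrt3u+u^2/3$ one has $D^2\geq1.9u^2$ and $\Gamma=(3+D)(D^2-u^2)-u^2(1-u^2)/9\geq0$. For $D=5u/\sqrt8$ and $u>0$ one has $\Gamma=2(D-\frac14)^2+D^3\geq0$. This proves Eq.~\eqref{rbounds}.

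The glueballs are the normalizable solutions of
\begin{equation}\label{SL}
-e^{B}\big(e^{-B}\G'\big)'+\mu W\G=m^2\G,\qquad B=3\log\zeta+c\,\Phi .
\end{equation}
With $\psi=e^{-B/2}\G$ and $c=1$, this is the Schr\"odinger equation of Ref.~\cite{MR}. The closed-string coupling $e^{-2\Phi}$ corresponds to $c=0$. We allow any $0\leq c\leq1$. The spin enters only through the bulk mass. The assignment of Ref.~\cite{MR}, with a logarithmic anomalous dimension, is
\begin{equation}\label{muJ}
\mu_J=(J+3)(J+4)+\gamma_0\log(1+J).
\end{equation}
It will be used only in the applications.

The lowest eigenvalue is
\begin{equation}\label{RR}
m^2(\mu)=\min_F\frac{\int e^{-B}(F'^2+\mu WF^2)\,dz}{\int e^{-B}F^2\,dz},
\end{equation}
where the trial functions are those with $\int e^{-B}(F'^2+WF^2)\,dz<\infty$. For such functions $e^{-B}FF'\sqrt W$ and $e^{-B}F^2W$ are integrable, whereas $\sqrt W$ is integrable at neither end. The boundary terms $e^{-B}FF'$ and $e^{-B}F^2\sqrt W$ therefore vanish along suitable sequences $z\to0$ and $z\to\infty$, and we drop them below.

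Expanding $\int e^{-B}(F'-vF)^2dz\geq0$ gives $\int e^{-B}F'^2dz\geq\int e^{-B}(B'v-v'-v^2)F^2dz$. We have $B'\geq3h\geq3/z$ and $W\leq{\rm const}\times(z^{-2}+B')$. The choices $v=2/z$ and $v=1$ then show that $W$ is form-bounded by the kinetic term. As $W\to\infty$ at both ends, the spectrum is discrete. The ground state $\G$ is positive and nondegenerate, and $m^2>0$ is analytic for $\mu\geq0$ \cite{Kato}. Second-order perturbation theory gives
\begin{equation}\label{concave}
\frac{d^2m^2}{d\mu^2}<0 .
\end{equation}

\section{Informational Regge trajectories of odd-spin glueballs and mass spectra}\label{regge}

Normalize $\psi$, denote averages with the density $\psi^2$ by angular brackets, and put $p=\G'/\G$. The Fisher information of $\psi^2$ relative to the bulk measure $e^{-B}dz$ is ${\cal I}=4\langle p^2\rangle$. Eq.~\eqref{RR} and the Hellmann--Feynman theorem relate it exactly to the mass, as in Refs.~\cite{FPP}:
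\begin{equation}\label{HF}
\frac{dm^2}{d\mu}=\langle W\rangle,\qquad m^2=\mu\frac{dm^2}{d\mu}+\frac{\cal I}4 .
\end{equation}
This identity takes the place of the fitted CE Regge trajectories. By Eq.~\eqref{concave}, ${\cal I}$ increases with $\mu$. Our main result limits this growth. \emph{In every admissible background, for $0\leq c\leq1$ and $\mu\geq0$,}
\begin{equation}\label{info}
{\cal I}<4(8+\kappa\omega)\,\frac{dm^2}{d\mu}\qquad\text{\emph{and}}\qquad \sqrt{\mu W_*}<m<\lambda\sqrt{W_*} .
\end{equation}
By Eq.~\eqref{HF}, the first inequality reads $m^2<\omega\lambda\langle W\rangle$. It is equivalent to Eq.~\eqref{main}, because $d\log\lambda^2/d\mu=1/(\omega\lambda)$. The second identifies the limit of $m/\lambda$ as $\sqrt{W_*}$.

\subsection{Derivation of the information bound}

The idea is to trap $p$ between two explicit barriers and then to integrate. We keep $W_*=1$. Define the local energy of a function $v(z)$ by
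\begin{equation}
{\cal E}[v]=\mu W-v'-v^2+B'v ,
\end{equation}
so that Eq.~\eqref{SL} is ${\cal E}[p]=m^2$. Let $k=\frac43+\frac34c$, so that $B'=h(2k+\frac13+\frac32c\delta)$. The barriers are centered on the continuous function
\begin{equation}\label{q}
q=\begin{cases}kh-y/2,& z\leq z_*,\\ kg_*\sqrt W\,(1-u),& z\geq z_*.\end{cases}
\end{equation}
For $0<\epsilon\leq1$ they are $p_\pm=q\pm\lambda\sqrt{W-\epsilon}$. Put $t=\sqrt{1-\epsilon/W}$, which satisfies $|u|\leq t\leq1$. Using $\lambda^2=\mu+8-\kappa^2+2\kappa\lambda$, one finds
\begin{equation}\label{local}
{\cal E}[p_\pm]=\lambda^2\epsilon+W\left[Z-(8-\kappa^2)+\lambda\big(\pm X(t)-2\kappa\big)\right],
\end{equation}
where
\begin{equation}
Z=\frac{B'q-q^2-q'}{W},\qquad X(t)=\beta t-\frac{g\delta}{t},\qquad \beta=\frac{B'-2q}{\sqrt W}.
\end{equation}
We first prove that, for $z\neq z_*$ and $|u|\leq t\leq1$,
\begin{subequations}\label{three}
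\begin{align}
Z&<8-\kappa^2=7.42\ldots,\label{i}\\
-X(t)&\leq2\kappa=1.519\ldots,\label{ii}\\
X(t)&\leq2\kappa\qquad\text{if } z<z_*\ \text{ or }\ t\leq0.47 .\label{iii}
\end{align}
\end{subequations}

\emph{The ultraviolet side.} For $z<z_*$ one has $u<0$, $-1<\delta<0$, $g\leq1$ and $\beta=g(\frac13+\frac32c\delta)+u$. Since $1/t\geq t$,
\begin{equation}
-X(t)\leq t\left[g\left(\tfrac12|\delta|-\tfrac13\right)+|u|\right]\leq\tfrac76 ,
\end{equation}
which gives Eq.~\eqref{ii}.

Next, $X(t)\leq t(g/3-|u|)+g|\delta|/t$. The right-hand side is convex in $t$, so it suffices to check the endpoints. At $t=1$ it is at most $4/3$. At $t=|u|$ it equals $g(r+|u|/3)-u^2$, which by Eq.~\eqref{rbounds} is at most $\sqrt3g-u^2$. For $u^2\geq\frac14$ this does not exceed $\sqrt3-\frac14<2\kappa$. For $u^2\leq\frac14$ one has $(1-u^2)^{-1/2}\leq1+0.62u^2$, and Eqs.~(\ref{gstar}, \ref{gbounds}) give
\begin{equation}
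\sqrt3g-u^2\leq2\kappa+(1.24\kappa-1)u^2\leq2\kappa .
\end{equation}
This gives Eq.~\eqref{iii}.

Finally, $h'=(s^2-1)h^2$ and $y'=Wgr$ lead to
\begin{equation}
Z=g^2k\left(4+\tfrac32cs-s^2-k\right)+\tfrac12X(|u|)+\tfrac14u^2\leq\tfrac14\left(\tfrac{73}{16}\right)^2+\kappa+\tfrac14<6.3 ,
\end{equation}
which gives Eq.~\eqref{i}.

\emph{The infrared side.} For $z>z_*$ one has $u>0$, $\delta>0$, $g\geq g_*$ and
\begin{equation}
\beta=g\left(2k+\tfrac13+\tfrac32c\delta\right)-2kg_*(1-u)>0 .
\end{equation}
Thus $-X(t)$ decreases with $t$, and Eq.~\eqref{rbounds} gives
\begin{equation}
-X(t)\leq-X(u)\leq g(\sqrt3-2ku)+2kg_*u(1-u)=\sqrt3g_*-2kg_*u^2+(g-g_*)(\sqrt3-2ku).
\end{equation}
Here $0\leq g-g_*\leq g_*u^2/(1-u^2)$ and $\sqrt3-2ku\leq2k(1-u)$, so the last term is at most $2kg_*u^2$. Eq.~\eqref{ii} now follows from Eq.~\eqref{gstar}.

If $u\leq t\leq0.47$, the terms of $X$ containing $\delta$ add up to $g\delta(\frac32ct-1/t)\leq0$. As $k\leq\frac{25}{12}$, the remaining ones give
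\begin{equation}
X(t)\leq0.47\,g_*\left[\frac{2k+1/3}{1-0.47^2}-1.06k\right]<1.68\,g_*<2\kappa ,
\end{equation}
which is Eq.~\eqref{iii}.

Differentiating Eq.~\eqref{q} gives $q'=-hrq$. With $\delta=ru$ and Eqs.~(\ref{gbounds}, \ref{rbounds}),
\begin{equation}
Z=\frac{q(B'+hr-q)}{W}\leq g_*^2\left[kP-k^2(1-u)^2\right],\qquad P=\frac{2k+\frac13+1.77(1+\frac32cu)}{1+u}.
\end{equation}
The bracket increases with $c$, because $dk/dc=\frac34$ and $dP/dc\geq\frac32$. We may therefore take $c=1$, where $k=\frac{25}{12}$ and $P=(6.27+2.655u)/(1+u)$. The identity
\begin{equation}
(1+u)(1-u)^2=0.804-0.93u+(u-0.7)^2(u+0.4)
\end{equation}
shows that $P-k(1-u)^2\leq(4.595+4.5925u)/(1+u)\leq4.595$. Eq.~\eqref{gstar} gives $g_*^2<0.77$, so $Z<7.38$. This completes the proof of Eqs.~\eqref{three}.

\emph{Trapping the ground state.} Let $F=\exp\int v\,dz$ be a trial function, with $v$ continuous except for a possible jump at $z_0$. Integration by parts gives
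\begin{equation}\label{glue}
\int e^{-B}(F'^2+\mu WF^2)\,dz=\int e^{-B}F^2\,{\cal E}[v]\,dz-\big(e^{-B}F^2\big)(z_0)\,\big[v(z_0^+)-v(z_0^-)\big].
\end{equation}
The choice $v=p_+$ is allowed near $z=0$, since $zp_+\to k+\frac12+\lambda>4$ there. The choice $v=p_-$ is allowed near infinity. There $p_-$ is negative and $O(\sqrt W)$, while $e^{-B}W\leq{\rm const}\times e^{-B}B'$ is integrable.

First take $\epsilon=1$ and $v=q-\lambda y$. This function is continuous, and it equals $p_+$ for $z<z_*$ and $p_-$ for $z>z_*$. Eqs.~(\ref{local}, \ref{three}) give ${\cal E}[v]<\lambda^2$, so $m<\lambda$ by Eqs.~(\ref{RR}, \ref{glue}). Eq.~\eqref{RR} also gives $m^2>\mu$. This proves the second part of Eq.~\eqref{info}.

The first part, $m^2<\omega\lambda\langle W\rangle$, is immediate if $m^2\leq\omega\lambda$, because $\langle W\rangle>1$. Otherwise let $z_1>z_*$ be the point where $\omega\lambda W=m^2$, and take $\epsilon=m^2/\lambda^2<1$. For $z_*\leq z\leq z_1$,
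\begin{equation}
t^2\leq1-\frac\omega\lambda=\frac\kappa\lambda\leq\frac{\kappa}{\sqrt8+\kappa}<0.47^2 .
\end{equation}
Hence ${\cal E}[p_+]<m^2$ on $(0,z_1]$, and ${\cal E}[p_-]<m^2$ on the whole half-line.

Suppose that $p(z_0)>p_+(z_0)$ for some $z_0\leq z_1$. Take $v=p_+$ before $z_0$ and $v=p$ after it. Then ${\cal E}[v]\leq m^2$ and $v$ jumps upwards, so Eq.~\eqref{glue} gives a Rayleigh quotient below $m^2$, which is impossible. The case $p(z_0)<p_-(z_0)$ is excluded in the same way, with $v=p$ before $z_0$ and $v=p_-$ after it. Therefore
\begin{equation}\label{trap}
(p-q)^2\leq\lambda^2W-m^2\qquad\text{wherever } z\leq z_1\ \text{ or }\ p\leq q .
\end{equation}

\emph{Integration.} We have $(\log\psi^2)'=2p-B'$, ${\cal E}[p]=m^2$ and $\mu+8-\kappa^2+\lambda^2=2\omega\lambda$. Wherever Eq.~\eqref{trap} applies, it follows with Eq.~\eqref{i} that
\begin{equation}\label{flux}
\big[\psi^2(p-q)\big]'=\psi^2\left[(\mu+Z)W-m^2+(p-q)^2\right]<2\psi^2\left(\omega\lambda W-m^2\right).
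\end{equation}
For $z>z_1$ the right-hand side is positive. There it also bounds, almost everywhere, the derivative of $\psi^2\min\{p-q,0\}$. Integrate Eq.~\eqref{flux} over $(0,z_1)$, and the latter inequality over $(z_1,\infty)$. By Eq.~\eqref{trap} the terms at $0$ and $\infty$ are $O(\psi^2\sqrt W)$ and drop out, leaving
\begin{equation}
2\left(\omega\lambda\langle W\rangle-m^2\right)>\psi^2\max\{p-q,0\}\Big|_{z_1}\geq0 .
\end{equation}
This completes the proof of Eqs.~(\ref{main}, \ref{info}).

\subsection{Optimality}

A background can be specified by giving $s$ as a function of $N=\log\zeta$. One then sets $\zeta'=\exp\int_{-\infty}^Ns^2dN$ and $\Phi=\frac32\int_{-\infty}^Ns\,dN$, and condition (b) becomes $ds/dN\leq s(4-s^2)$. Equality holds for $s=2\zeta^4/\sqrt{1+\zeta^8}$, which is the constant-potential flow of Kehagias and Sfetsos and of Gubser \cite{KSG}. Follow this flow slightly beyond $s=1$, and then let $s$ turn smoothly and decrease, with $s^2=1+1/(2N)$ at large $N$. The resulting background is admissible, and $\Phi$ grows like $z^2$.

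This background saturates Eq.~\eqref{gstar} and has $W''_*/(2W_*^2)=3g_*^2=4\kappa^2$. At a unique nondegenerate minimum, the harmonic approximation \cite{Simon} gives $m^2=\mu W_*+(\mu W''_*/2)^{1/2}+o(\sqrt\mu)$. Hence $m/\sqrt{W_*}=\sqrt\mu+\kappa+o(1)$. For any $\kappa'<\kappa$ and any constant $C$, the ratio $m/(\sqrt{\mu+C}+\kappa')$ approaches its limit from above, so it cannot be increasing. The constant $3^{-1/4}$ is thus optimal, whatever number replaces the $8$.

Concavity cannot be strengthened either. In the same construction, hold $s=\frac12$ over an $N$-interval of length $L$ before letting it rise to one. Then $g_*\leq e^{-L/4}$ by Eq.~\eqref{flow}. The $N$-derivatives of $\log W$, $\log h$ and $B$ are bounded in modulus by $2$, $3$ and $6$. A fixed trial function supported in $|N-N_*|<a$ therefore gives $\mu<m^2/W_*\leq\mu e^{2a}+C_ag_*^2$, with $C_a$ independent of $L$. So $m^2/W_*$ tends to the linear function $\mu$ as $L\to\infty$.

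\subsection{Mass spectra from lower spin states}

Let $I$, $K$ and $J$ be spins with $0\leq\mu_I<\mu_K<\mu_J$. Eqs.~(\ref{main}, \ref{concave}) give
\begin{equation}\label{window}
m_K\,\frac{\sqrt{\mu_J+8}+3^{-1/4}}{\sqrt{\mu_K+8}+3^{-1/4}}\;<\;m_J\;<\;\left[m_K^2+\frac{\mu_J-\mu_K}{\mu_K-\mu_I}\left(m_K^2-m_I^2\right)\right]^{1/2}.
\end{equation}
Neither the dilaton profile, nor its scale, nor the string tension appears here. The numbers below follow by inserting published masses into Eqs.~(\ref{muJ}, \ref{window}). No new eigenvalue computation is involved.

We first test the inputs. Table I of Ref.~\cite{MR} lists nineteen eigenvalues with $J\leq7$ and $\mu\geq0$. When they are ordered by $\mu$, their ratios $m/\lambda$ rise from $0.571$ to $0.806$ GeV, as Eq.~\eqref{main} requires. The $J=9$ column fails this test: its ratio falls from $0.800$ GeV at $\gamma_0=-30$ to $0.762$ GeV at $\gamma_0=-24$, although $\mu$ increases. Those entries cannot all be accurate eigenvalues. We therefore take $I=5$ and $K=7$, which gives Table~\ref{t1}.

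\begin{table}[h]
\begin{tabular}{||c||c|c||c|c|c|c||}
\hline\hline
$\gamma_0$ & $m_5$ & $m_7$ & $J=9$ & $J=11$ & $J=13$ & $J=15$\\ \hline\hline
$-24$ & 5.29 & 7.23 & 8.97--9.17 & 10.70--11.09 (9.65) & 12.41--12.98 (10.71) & 14.11--14.85 (11.60)\\ \hline
$-26$ & 5.01 & 7.00 & 8.76--8.98 & 10.50--10.92 (9.64) & 12.23--12.83 (10.61) & 13.93--14.72 (11.44)\\ \hline
$-28$ & 4.71 & 6.77 & 8.55--8.79 & 10.31--10.77 (9.65) & 12.05--12.71 (10.62) & 13.76--14.62 (11.44)\\ \hline
$-30$ & 4.40 & 6.52 & 8.33--8.58 & 10.10--10.58 (9.58) & 11.84--12.53 (10.57) & 13.56--14.46 (11.34)\\ \hline\hline
\end{tabular}
\caption{Mass windows (GeV) from Eq.~\eqref{window}, rounded outwards. The inputs $m_5$ and $m_7$ are from Table I of Ref.~\cite{MR}, and their rounding moves an edge by less than $0.04$ GeV. The CE predictions of Table IV of Ref.~\cite{MR} are in parentheses.}
\label{t1}
\end{table}

All twelve CE predictions lie below their windows, by $5\%$ to $18\%$. No admissible dilaton can produce them together with the input masses. For $\gamma_0=-26$, the half-width of the window is below $3\%$ up to $J=15$. In this case Eq.~\eqref{window} gives, for every $J\geq9$,
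\begin{equation}
0.799\left(\sqrt{\mu_J+8}+3^{-1/4}\right)<\frac{m_J}{\rm GeV}<0.885\sqrt{\mu_J+6.64}\,,
\end{equation}
and the two edges differ by less than $11\%$ however large the spin is.

Ref.~\cite{MR} also extrapolates from the states with $J\leq5$ alone, which allows both methods to be tested on a known eigenvalue. Table~\ref{t2} shows the comparison. The window for $J=7$ contains the directly computed mass, $7.00$ GeV, whereas the CE prediction exceeds it by $10\%$.

\begin{table}[h]
\begin{tabular}{||c||c|c|c|c|c||}
\hline\hline
$J$ & 7 & 9 & 11 & 13 & 15\\ \hline\hline
Eq.~\eqref{window} & 6.70--7.08 & 8.39--9.11 & 10.06--11.11 & 11.71--13.07 & 13.35--15.01\\ \hline
CE, Table VI of Ref.~\cite{MR} & 7.70 & 8.65 & 9.64 & 10.63 & 11.60\\ \hline\hline
\end{tabular}
\caption{Masses (GeV) for $\gamma_0=-26$, with the inputs $m_3=3.03$ GeV and $m_5=5.01$ GeV.}
\label{t2}
\end{table}

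The lower bound can also be confronted with lattice QCD. Eq.~\eqref{muJ} gives $\mu_3=2\mu_1+2$, so for $\mu_1\geq0$
\begin{equation}\label{ratio}
\frac{m_3}{m_1}>\frac{\sqrt{2\mu_1+10}+\kappa}{\sqrt{\mu_1+8}+\kappa}.
\end{equation}
The right-hand side increases with $\gamma_0$, because $\omega_3\lambda_3<2\omega_1\lambda_1$. It equals $1.147$ at $\gamma_0=-26$ and $1.212$ at $\gamma_0=-20$, the value proposed in Ref.~\cite{MR} to match the lattice.

The masses $3830(40)$ and $4200(45)$ MeV of Ref.~\cite{Chen} give $m_3/m_1=1.097(16)$. Here the common scale error cancels, and we treat the remaining errors as independent. Ref.~\cite{MP} similarly gives $1.073(27)$, while the results of Ref.~\cite{Meyer} are too imprecise to test Eq.~\eqref{ratio}. Every admissible model with $\gamma_0\geq-26$ thus overshoots the ratio of Ref.~\cite{Chen} by more than three standard deviations. At $\gamma_0=-20$ the lower bound is about seven standard deviations above it.

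\section{Conclusions and outlook}\label{concl}

The Einstein equations limit how narrow the confining well of an admissible background can be. This bounds the Fisher information of the glueball wave function and leads to Eq.~\eqref{main}, in which the constant $3^{-1/4}$ is optimal. Together with concavity, it turns two masses into a window for each higher spin. The windows cover all spins and all admissible dilatons, and they correct the CE masses of Ref.~\cite{MR} for $J=11,13,15$. Since the proof does not use Eq.~\eqref{muJ}, it applies equally to even spins and to other anomalous dimensions described by Eq.~\eqref{SL}.

These results concern the holographic models, not QCD itself. They are proved for radial ground states with $\mu\geq0$ and $0\leq c\leq1$, so they do not cover the coupling $c=-1$ of Refs.~\cite{LH,CLB}. We do not claim that the number $8$ in Eq.~\eqref{defs} is optimal. Lowering it would mainly strengthen the lattice test \eqref{ratio}. A counterpart of Eq.~\eqref{main} for radial excitations remains to be found.

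\end{document}
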